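\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Ricci flow and the ABP technique]{A note on Ricci flow and the Alexandrov-Bakelman-Pucci technique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof, without optimal transportation, of Brendle's interpolation inequality for the Ricci flow \cite{Brendle1}. The Euclidean model for that inequality is the following theorem.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}; Leindler \cite{Leindler}]
Suppose that $\lambda \in (0,1)$, and that $u_1,u_2,v: \mathbb{R}^n \to [0,\infty)$ are measurable functions with $v((1-\lambda)x+\lambda y) \geq u_1(x)^{1-\lambda} \, u_2(y)^\lambda$ for all $x,y$. Then
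\[\int_{\mathbb{R}^n} v \geq \bigg ( \int_{\mathbb{R}^n} u_1 \bigg )^{1-\lambda} \bigg ( \int_{\mathbb{R}^n} u_2 \bigg )^\lambda.\]
\end{theorem}

The Riemannian version is due to Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS}. Brendle's version involves Perelman's $\mathcal{L}$-distance \cite{Perelman}. It is closely related to Lott's entropy convexity theorem \cite{Lott}, and Huang \cite{Huang} extended it to other flows. All of these results are proved by analyzing a nonsmooth optimal transport map. For the Ricci flow, the required theory was built by Topping \cite{Topping}.

We use instead the Alexandrov-Bakelman-Pucci (ABP) technique, in which one covers the target by the image of a contact set under a smooth map. Cabr\'e brought this technique to manifolds \cite{Cabre1} and used it to prove the isoperimetric inequality \cite{Cabre2}. It was developed under Ricci curvature bounds by Wang and Zhang \cite{Wang-Zhang} and by Brendle \cite{Brendle2}; see \cite{Brendle3} for a survey. The step that we have not found in earlier work is to apply it both forward and backward in time to a single smooth function placed at the intermediate time. That function is supplied by Schauder's fixed point theorem.

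Throughout, $M$ is a closed connected $n$-manifold, and $g(t)$, $t \in [0,T]$, is a solution of the backward Ricci flow
\[\frac{\partial}{\partial t} g(t) = 2 \Ric_{g(t)}\]
with scalar curvature $R$. (Connectedness is implicit in \cite{Brendle1}; without it, $u_1$ and $u_2$ below could be supported on different components, with $v=0$.) A piecewise smooth path $\gamma: [a,b] \to M$ has $\mathcal{L}$-length
\[\mathcal{L}(\gamma) = \int_a^b \sqrt{t} \, \big ( R(\gamma(t),t) + |\gamma'(t)|_{g(t)}^2 \big ) \, dt.\]
Critical paths with fixed endpoints are called $\mathcal{L}$-geodesics, and $Q(x,a;y,b)$ is the infimum of $\mathcal{L}$ over all paths with $\gamma(a)=x$ and $\gamma(b)=y$. We shall prove:

\begin{theorem}[Brendle \cite{Brendle1}]
\label{main.theorem}
Given $0 < \tau_1 < \tau < \tau_2 < T$, define $\lambda \in (0,1)$ by
\[\frac{1}{\sqrt{\tau}} = \frac{1-\lambda}{\sqrt{\tau_1}} + \frac{\lambda}{\sqrt{\tau_2}}.\]
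Suppose that $u_1,u_2,v: M \to [0,\infty)$ are measurable, and that each minimizing $\mathcal{L}$-geodesic $\gamma: [\tau_1,\tau_2] \to M$ satisfies
\begin{align*}
\Big ( \frac{\tau}{\tau_1^{1-\lambda} \, \tau_2^\lambda} \Big )^{\frac{n}{2}} \, v(\gamma(\tau))
&\geq \exp \Big ( -\frac{1-\lambda}{2\sqrt{\tau_1}} \, Q(\gamma(\tau_1),\tau_1;\gamma(\tau),\tau) \Big ) \, u_1(\gamma(\tau_1))^{1-\lambda} \\
&\quad \cdot \exp \Big ( \frac{\lambda}{2\sqrt{\tau_2}} \, Q(\gamma(\tau),\tau;\gamma(\tau_2),\tau_2) \Big ) \, u_2(\gamma(\tau_2))^\lambda.
\end{align*}
Then
\[\int_M v \, d\vol_{g(\tau)} \geq \bigg ( \int_M u_1 \, d\vol_{g(\tau_1)} \bigg )^{1-\lambda} \bigg ( \int_M u_2 \, d\vol_{g(\tau_2)} \bigg )^\lambda.\]
\end{theorem}

Section \ref{proof} contains the proof, and Section \ref{relation} compares it with the original one.

\section{Proof of Theorem \ref{main.theorem}}
\label{proof}

We need only the basic properties of $\mathcal{L}$ on subintervals of $[\tau_1,\tau_2]$ (see e.g. \cite{Kleiner-Lott}, \cite{Topping}). Minimizing paths exist and are smooth $\mathcal{L}$-geodesics. Every $\mathcal{L}$-geodesic extends to $[\tau_1,\tau_2]$ and depends smoothly on its initial data. The first variation of $\mathcal{L}$ at an $\mathcal{L}$-geodesic, in the direction $Y$, equals $2\sqrt{t} \, \langle \gamma',Y \rangle \big |_a^b$. Finally, for fixed $a<b$, minimizers have uniformly bounded speed, and so $Q(\cdot,a;\cdot,b)$ is Lipschitz on $M \times M$.

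To treat the two time directions together, let $I_1 = [\tau_1,\tau]$, $I_2 = [\tau,\tau_2]$, and
\[Q_1(x,z) = Q(x,\tau_1;z,\tau), \qquad Q_2(x,z) = Q(z,\tau;x,\tau_2).\]
For $i=1,2$, put
\[\kappa_i = 1 - \sqrt{\frac{\tau}{\tau_i}}, \qquad w_i(x,z) = \Big ( \frac{\tau_i}{\tau} \Big )^{\frac{n}{2}} \exp \Big ( \frac{(-1)^i \, Q_i(x,z)}{2\sqrt{\tau_i}} \Big ).\]
Then
\begin{equation}
\label{kappa}
\kappa_1 < 0 < \kappa_2, \qquad (1-\lambda) \, \kappa_1 + \lambda \, \kappa_2 = 0.
\end{equation}
The hypothesis of the theorem says that
\begin{equation}
\label{hypothesis}
v(z) \geq \big ( u_1(x_1) \, w_1(x_1,z) \big )^{1-\lambda} \, \big ( u_2(x_2) \, w_2(x_2,z) \big )^\lambda
\end{equation}
whenever a minimizing $\mathcal{L}$-geodesic visits $x_1,z,x_2$ at the times $\tau_1,\tau,\tau_2$.

We may suppose that $v$ is integrable. By the Vitali-Carath\'eodory theorem, we can approximate $u_i$ from below by bounded nonnegative upper semicontinuous functions, and $v$ from above by lower semicontinuous functions, with convergence of the integrals. This preserves (\ref{hypothesis}). We then add a small positive constant to $v$, and truncate $v$ at a level above the supremum of the right hand side of (\ref{hypothesis}). It therefore suffices to treat the following case: \emph{$u_1,u_2,v$ are bounded, $u_1$ and $u_2$ are upper semicontinuous, $v$ is positive and lower semicontinuous, and the inequality (\ref{hypothesis}) is strict.}

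For $\varphi \in C^1(M)$ and $z \in M$, consider the possibly empty sets
\[S_i(\varphi,z) = \big \{ x \in M: \text{$z$ minimizes $Q_i(x,\cdot) + (-1)^i \, 2\sqrt{\tau} \, \varphi$ on $M$} \big \}.\]
For smooth $\varphi$, define
\[H\varphi = \tau \, (2 \Delta \varphi - |\nabla \varphi|^2 + R) - n,\]
where all terms are computed in the metric $g(\tau)$.

\begin{proposition}
\label{potential}
There are a function $\varphi \in C^\infty(M)$ and a constant $c$ such that
\[u_i(x) \, w_i(x,z) \, e^{\kappa_i (H\varphi(z) + c)} \leq v(z)\]
whenever $i \in \{1,2\}$, $z \in M$, and $x \in S_i(\varphi,z)$.
\end{proposition}

\textbf{Proof.}
For $(\varphi,z)$ in the metric space $X = C^1(M) \times M$ and $x \in M$, let
\[b_i(\varphi,z,x) = \tau \, |\nabla \varphi(z)|^2 - \tau R(z,\tau) + n + \frac{1}{\kappa_i} \log \frac{v(z)}{u_i(x) \, w_i(x,z)}.\]
The logarithm, read as $+\infty$ if $u_i(x)=0$, is lower semicontinuous and bounded below. Put
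\[\alpha(\varphi,z) = \sup_{x \in S_1(\varphi,z)} b_1(\varphi,z,x), \qquad \beta(\varphi,z) = \inf_{x \in S_2(\varphi,z)} b_2(\varphi,z,x),\]
with $\sup \emptyset = -\infty$ and $\inf \emptyset = +\infty$. As $\kappa_1<0<\kappa_2$, our task is to arrange that
\begin{equation}
\label{goal}
\alpha(\varphi,z) \leq 2\tau \, \Delta \varphi(z) + c \leq \beta(\varphi,z) \quad \text{for all $z \in M$.}
\end{equation}
We make three observations.

(i) \emph{$\alpha$ is upper semicontinuous and $\beta$ is lower semicontinuous on $X$.} Indeed, the same is true of $b_1$ and $b_2$, respectively, the condition $x \in S_i(\varphi,z)$ is closed in $X \times M$, and $M$ is compact. For the same reasons, the supremum and infimum over nonempty sets are attained.

(ii) \emph{There is a constant $C>0$ such that $\alpha < C$ and $\beta > -C$ on $X$.} Indeed, if $S_i(\varphi,z) \neq \emptyset$, then $2\sqrt{\tau} \, |\nabla \varphi(z)|$ is at most the Lipschitz constant of $Q_i$.

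(iii) \emph{We have $\alpha < \beta$ on $X$.} If one of the sets $S_i(\varphi,z)$ is empty, this follows from (ii). Otherwise, let $x_i \in S_i(\varphi,z)$ attain the two extrema. When we add the two functions that $z$ minimizes, $\varphi$ cancels. Thus $z$ minimizes $Q_1(x_1,\cdot) + Q_2(x_2,\cdot)$, and the minimum of this sum is $Q(x_1,\tau_1;x_2,\tau_2)$. By joining two minimizers at $z$, we get a minimizing $\mathcal{L}$-geodesic through $x_1,z,x_2$. Now (\ref{kappa}) and the strict form of (\ref{hypothesis}) give
\[\lambda \kappa_2 \, (\beta - \alpha) = (1-\lambda) \log \frac{v(z)}{u_1(x_1) \, w_1(x_1,z)} + \lambda \log \frac{v(z)}{u_2(x_2) \, w_2(x_2,z)} > 0.\]

By (ii) and (iii), at each point of $X$ some number in $[-C,C]$ lies strictly between $\alpha$ and $\beta$. By (i), the same number works in a neighborhood of that point. As in the classical insertion theorem for semicontinuous functions, we combine these numbers by a partition of unity. The result is a continuous function $G: X \to [-C,C]$ with $\alpha < G < \beta$.

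For $h \in C^0(M)$ with mean value $\bar{h}$, let $Ph$ be the solution of $2\tau \, \Delta (Ph) = h - \bar{h}$ with mean value zero. The linear operator $P: C^0(M) \to C^1(M)$ is compact, by the $W^{2,p}$ estimate with $p>n$. Hence $h \mapsto G(Ph,\cdot)$ maps the closed ball of radius $C$ in $C^0(M)$ continuously into a compact subset of that ball. By Schauder's theorem (\cite{Gilbarg-Trudinger}, Corollary 11.2), any such map has a fixed point. So there is an $h \in C^0(M)$ with
\[\alpha(Ph,z) < h(z) < \beta(Ph,z) \quad \text{for all $z \in M$.}\]
By (i) and the compactness of $M$, these inequalities define an open subset of $C^0(M)$. They are therefore satisfied by a smooth $h$. Then $\varphi = Ph$ is smooth, and (\ref{goal}) holds with $c = \bar{h}$. \qed \medskip

From now on, $\varphi$ and $c$ are fixed. For $z \in M$, let $t \mapsto F_t(z)$ be the $\mathcal{L}$-geodesic that has position $z$ and velocity $\nabla \varphi(z)$ at time $\tau$. This defines a smooth map $F: M \times [\tau_1,\tau_2] \to M$. The next proposition is the usual first and second variation argument of the ABP technique (cf. \cite{Brendle2}).

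\begin{proposition}
\label{contact}
If $x \in S_i(\varphi,z)$, then $F_{\tau_i}(z) = x$, and the path $t \mapsto F_t(z)$ is minimizing on $I_i$. Furthermore, $(dF_t)_z$ is invertible for each $t \in I_i \setminus \{\tau_i\}$.
\end{proposition}

\textbf{Proof.}
Take a minimizing $\mathcal{L}$-geodesic $\gamma: I_i \to M$ with $\gamma(\tau) = z$ and $\gamma(\tau_i) = x$. By the definition of $S_i$, it minimizes
\[E(\sigma) = \mathcal{L}(\sigma) + (-1)^i \, 2\sqrt{\tau} \, \varphi(\sigma(\tau))\]
among all paths $\sigma: I_i \to M$ with $\sigma(\tau_i) = x$. The first variation at the free endpoint gives $\gamma'(\tau) = \nabla \varphi(z)$. Thus $\gamma(t) = F_t(z)$.

The second variation $B$ of $E$ at $\gamma$ is a nonnegative symmetric bilinear form on the piecewise smooth vector fields along $\gamma$ that vanish at $\tau_i$. Suppose that $Y(t) = (dF_t)_z(\xi)$ vanishes at an interior point $s$ of $I_i$. Let $\tilde{Y}$ equal $Y$ between $\tau$ and $s$, and zero on the rest of $I_i$. The field $Y$ satisfies the linearizations of the $\mathcal{L}$-geodesic equation and of the boundary condition $\sigma'(\tau) = \nabla \varphi(\sigma(\tau))$. Hence integration by parts leaves only the term at $s$:
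\[B(\tilde{Y},Z) = (-1)^i \, 2\sqrt{s} \, \langle D_t Y(s),Z(s) \rangle \quad \text{for all $Z$.}\]
In particular, $B(\tilde{Y},\tilde{Y}) = 0$. As $B \geq 0$, this forces $B(\tilde{Y},\cdot) = 0$, and so $D_t Y(s) = 0$. Since $Y$ solves a linear second order ODE, it vanishes identically, and $\xi = Y(\tau) = 0$. \qed \medskip

Let $\mathcal{J}(z,t) = |\det (dF_t)_z|$, computed with the metric $g(\tau)$ on the domain and $g(t)$ on the target.

\begin{proposition}
\label{Jacobian}
If $x \in S_i(\varphi,z)$, then $\mathcal{J}(z,\tau_i) \leq w_i(x,z) \, e^{\kappa_i H\varphi(z)}$.
\end{proposition}

\textbf{Proof.}
We may assume that $\mathcal{J}(z,\tau_i) \neq 0$. By Proposition \ref{contact}, the map $(y,t) \mapsto (F_t(y),t)$ is then a diffeomorphism near $\{z\} \times I_i$. On its image, define a smooth function $f$ by
\begin{equation}
\label{action}
2\sqrt{t} \, f(F_t(y),t) = 2\sqrt{\tau} \, \varphi(y) + \int_\tau^t \sqrt{s} \, \big ( R(F_s(y),s) + |\partial_s F_s(y)|^2 \big ) \, ds.
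\end{equation}
Differentiating in $y$ and using the first variation formula, we find that $\nabla f(F_t(y),t) = \partial_t F_t(y)$. Thus the derivative along the paths $t \mapsto F_t(y)$, which we denote by a prime, is $\partial_t + \nabla_{\nabla f}$. Differentiating (\ref{action}) in $t$ gives
\begin{equation}
\label{HJ}
f' = \frac{R + |\nabla f|^2}{2} - \frac{f}{2t}, \qquad \text{that is,} \qquad \partial_t f = \frac{R - |\nabla f|^2}{2} - \frac{f}{2t}.
\end{equation}
Under the backward Ricci flow, $\partial_t \Delta f = \Delta \partial_t f - 2 \langle \Ric,\Hess f \rangle$ and $\partial_t R = -\Delta R - 2 \, |\Ric|^2$. Together with (\ref{HJ}) and Bochner's formula, this yields
\begin{align*}
(2 \Delta f)' &= \Delta R - 2 \, |\Hess f|^2 - 4 \langle \Ric,\Hess f \rangle - 2 \Ric(\nabla f,\nabla f) - \tfrac{1}{t} \, \Delta f, \\
(-|\nabla f|^2)' &= 2 \Ric(\nabla f,\nabla f) - \langle \nabla R,\nabla f \rangle + \tfrac{1}{t} \, |\nabla f|^2, \\
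R' &= -\Delta R - 2 \, |\Ric|^2 + \langle \nabla R,\nabla f \rangle.
\end{align*}
The right hand sides add up to $-2 \, |\Hess f + \Ric|^2 - \frac{1}{t} (\Delta f - |\nabla f|^2)$. Consequently, Perelman's quantity
\[W = t \, (2\Delta f - |\nabla f|^2 + R) + f - n\]
satisfies
\begin{align*}
W' + \frac{W}{2t} &= -2t \, |\Hess f + \Ric|^2 + 2 \, (\Delta f + R) - \frac{n}{2t} \\
&= -2t \, \Big | \Hess f + \Ric - \frac{g}{2t} \Big |^2.
\end{align*}
So $\sqrt{t} \, W$ is nonincreasing along $t \mapsto F_t(z)$.

The velocity field has divergence $\Delta f$, and $\partial_t \, d\vol = R \, d\vol$. Hence $(\log \mathcal{J})' = \Delta f + R$, and (\ref{HJ}) shows that
\[\Big ( \log \mathcal{J} - f - \frac{n}{2} \log t \Big )' = \frac{W}{2t}.\]
We integrate this from $\tau$ to $\tau_i$. Whether $\tau_i < \tau$ or $\tau_i > \tau$, the monotonicity of $\sqrt{t} \, W$ gives
\begin{align*}
\log \mathcal{J}(z,\tau_i) - f(x,\tau_i) + \varphi(z) - \frac{n}{2} \log \frac{\tau_i}{\tau}
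&\leq \sqrt{\tau} \, W(z,\tau) \int_\tau^{\tau_i} \frac{dt}{2t^{3/2}} \\
&= \kappa_i \, \big ( H\varphi(z) + \varphi(z) \big ).
\end{align*}
As the path is minimizing on $I_i$, (\ref{action}) gives
\[f(x,\tau_i) = (1-\kappa_i) \, \varphi(z) + \frac{(-1)^i \, Q_i(x,z)}{2\sqrt{\tau_i}}.\]
After this substitution the multiples of $\varphi(z)$ cancel, and we are left with $\log \mathcal{J}(z,\tau_i) \leq \log w_i(x,z) + \kappa_i \, H\varphi(z)$. \qed \medskip

\begin{corollary}
\label{integrals}
For $i=1,2$,
\[\int_M u_i \, d\vol_{g(\tau_i)} \leq e^{-\kappa_i c} \int_M v \, d\vol_{g(\tau)}.\]
\end{corollary}

\textbf{Proof.}
Consider the compact set $K_i = \{z \in M: S_i(\varphi,z) \neq \emptyset\}$. A continuous function on $M$ attains its minimum, so every $x \in M$ belongs to $S_i(\varphi,z)$ for some $z$. By Proposition \ref{contact}, $F_{\tau_i}(K_i) = M$, and $S_i(\varphi,z) = \{F_{\tau_i}(z)\}$ for $z \in K_i$. The area formula for the smooth map $F_{\tau_i}$ gives
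\[\int_M u_i \, d\vol_{g(\tau_i)} \leq \int_{K_i} u_i(F_{\tau_i}(z)) \, \mathcal{J}(z,\tau_i) \, d\vol_{g(\tau)}(z).\]
By Propositions \ref{Jacobian} and \ref{potential}, the last integrand is at most $e^{-\kappa_i c} \, v(z)$. \qed \medskip

Raise the two inequalities of Corollary \ref{integrals} to the powers $1-\lambda$ and $\lambda$, and multiply them. The constant $c$ drops out by (\ref{kappa}), and Theorem \ref{main.theorem} is proved.

\section{Relation to the optimal transport proof}
\label{relation}

We end by indicating what has been removed from the argument in \cite{Brendle1}, and what has been kept. That argument prescribes the Jacobian of a map exactly, so that one normalized density is carried to the other. The map is in general discontinuous, and the proof draws on the following results from \cite{Topping} and \cite{Villani}:
\begin{itemize}
\item the existence of an $\mathcal{L}$-optimal map generated by a potential;
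\item the semiconcavity of that potential, and Alexandrov's theorem on second derivatives;
\item the description of the generalized differential of the map by $\mathcal{L}$-Jacobi fields;
\item the absolute continuity of the interpolating measure;
\item the almost everywhere Jacobian equation at the times $\tau$ and $\tau_2$.
\end{itemize}
None of these is used above. We ask only that $2\tau \, \Delta \varphi + c$ lie between the two bounds in (\ref{goal}), and the hypothesis of the theorem guarantees that there is room between them. Thus it is enough to invert the Laplacian of the fixed metric $g(\tau)$ and apply Schauder's theorem. The resulting maps $F_{\tau_1}$ and $F_{\tau_2}$ are smooth. They need not be injective or carry one given measure to another, and the contact sets $K_1$ and $K_2$ need not coincide.

What the two proofs share is the way curvature enters. The monotonicity of $\sqrt{t} \, W$ says that $f + \frac{n}{2} \log t - \log \mathcal{J}$ is a convex function of $t^{-1/2}$. This convexity is not new: it underlies \cite{Lott} and \cite{Brendle1}, and goes back to computations of Perelman \cite{Perelman} and Topping \cite{Topping}. Our derivation from the Hamilton-Jacobi equation and Bochner's formula is a pointwise form of the Eulerian calculations of Otto and Villani \cite{Otto-Villani} and Lott \cite{Lott}. Such calculations are only formal for a general optimal transport potential. Here they apply directly, since $\varphi$ is smooth, and the explicit form of the $\mathcal{L}$-Jacobi equation is never needed.

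\begin{thebibliography}{99}

\bibitem{Brendle1}
S.~Brendle, \textit{A note on Ricci flow and optimal transportation}, arXiv:0907.3726.

\bibitem{Brendle2}
S.~Brendle, \textit{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023), 2192--2218.

\bibitem{Brendle3}
S.~Brendle, \textit{Geometric inequalities and the Alexandrov-Bakelman-Pucci technique}, arXiv:2603.12025.

\bibitem{Cabre1}
X.~Cabr\'e, \textit{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997), 623--665.

\bibitem{Cabre2}
X.~Cabr\'e, \textit{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{CMS}
D.~Cordero-Erausquin, R.~McCann, and M.~Schmuckenschl\"ager, \textit{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

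\bibitem{Gilbarg-Trudinger}
D.~Gilbarg and N.~Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Huang}
H.~Huang, \textit{Optimal transportation and monotonic quantities on evolving manifolds}, arXiv:0908.3293.

\bibitem{Kleiner-Lott}
B.~Kleiner and J.~Lott, \textit{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.

\bibitem{Leindler}
L.~Leindler, \textit{On a certain converse of H\"older's inequality II}, Acta Sci. Math. (Szeged) 33 (1972), 217--223.

\bibitem{Lott}
J.~Lott, \textit{Optimal transport and Perelman's reduced volume}, Calc. Var. Partial Differential Equations 36 (2009), 49--84.

\bibitem{Otto-Villani}
F.~Otto and C.~Villani, \textit{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Perelman}
G.~Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

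\bibitem{Prekopa}
A.~Pr\'ekopa, \textit{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{Topping}
P.~Topping, \textit{$\mathcal{L}$-optimal transportation for Ricci flow}, J. Reine Angew. Math. 636 (2009), 93--122.

\bibitem{Villani}
C.~Villani, \textit{Optimal transport, old and new}, Springer, 2009.

\bibitem{Wang-Zhang}
Y.~Wang and X.~Zhang, \textit{Measure estimates, Harnack inequalities and Ricci lower bound}, arXiv:1102.5567.

\end{thebibliography}

\end{document}
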